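\documentclass[aps,prb,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact weak-coupling amplitude of the charge gap in the
quarter-filled dimerized Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At weak repulsion $U$, the charge gap of the quarter-filled dimerized Hubbard
chain behaves as $a\sqrt U e^{-b/U}$. We determine the amplitude $a$ exactly
for alternating hopping integrals, for alternating on-site energies, and for
any combination of the two. The result corrects both weak-coupling formulas
of Penc and Mila. For alternating hoppings their amplitude is too small by a
factor that equals 3.9 at $t_2/t_1=0.9$ and diverges as the dimerization
vanishes. For alternating on-site energies it is too large by up to a factor
1.9. At small dimerization and arbitrary $U$, the gap is fixed by
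Bethe-ansatz data up to one function of $U$, which we find to be
$2\sqrt2\,e^{-3/4}=1.336$ at $U=0$ and 1 at $U=\infty$ in both models. For
parameters proposed for (TMTSF)$_2$PF$_6$, these two values bracket the
published density-matrix renormalization group gap, which is more than twice
the earlier estimate.
\end{abstract}

\maketitle

\section{Introduction}

The Bechgaard salts and related organic conductors are built from molecular
stacks that carry one hole for every two molecules. The molecules may be
joined by unequal bonds, or they may be inequivalent themselves. Both
situations are covered by the Hamiltonian
\begin{align}
H={}&-t_1\sum_{i\,{\rm even},\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.})
     -t_2\sum_{i\,{\rm odd},\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.})
\nonumber\\
&-\varepsilon_0\sum_{i,\sigma}(-1)^i n_{i\sigma}
 +U\sum_i n_{i\uparrow}n_{i\downarrow}\;,
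\label{eq:H}
\end{align}
with $t_1\ge t_2>0$, $\varepsilon_0\ge0$ and one particle per two sites.
Unless the chain is uniform, the lower of its two bands is half filled, and
umklapp scattering opens a charge gap
$\Delta_c=\lim\,[E(N+1)+E(N-1)-2E(N)]$ \cite{EBB}.

Penc and Mila \cite{PM} estimated this gap for the two cases
$\varepsilon_0=0$ and $t_1=t_2$. At weak coupling they combined the two-loop
renormalization group (RG) with second-order vertices, in the manner of Larkin
and Sak \cite{LS}, and normalized the result on the half-filled Hubbard chain.
For alternating hoppings they joined it to a large-$U$ expansion by Pad\'e
approximants. Their diagonalizations could test the outcome for
$t_2/t_1\le0.5$, whereas the Bechgaard salts have $t_2/t_1\approx0.7$ to $0.9$.

Their weak-coupling formula has been used in later work \cite{KY}. Virtual
transitions to the upper band were included in RG studies of extended models
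\cite{YTS}, where the absolute scale of the gap depends on a cutoff.
Bosonization gives the power law that relates the gap to a small dimerization,
but not its coefficient \cite{Giamarchi}. Density-matrix renormalization group
(DMRG) values exist for selected parameters \cite{NTO,BJ}. To our knowledge,
Ref.~\onlinecite{PM} remains the only analytical determination of the
amplitude.

In this paper we obtain the exact weak-coupling amplitude for the whole family
(\ref{eq:H}). It differs from that of Ref.~\onlinecite{PM} in both cases
treated there, and most strongly at small dimerization. We keep the strategy
of Refs.~\onlinecite{PM,LS}, but define the running couplings by energy levels
of a finite ring, an idea taken from finite-size scaling and level
spectroscopy \cite{levels}. Lattice perturbation theory and the RG equations
then refer to the same quantities, and no cutoff has to be chosen. The
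derivation rests on the standard low-energy field theory of one-dimensional
fermions \cite{Solyom}. ``Exact'' means asymptotically exact in that
framework; we do not claim a constructive mathematical proof.

Section~II collects the formulas and can be read on its own. Section~III
expresses the gap of a weakly interacting half-filled band through four levels
of a ring, and Sec.~IV evaluates these levels for the model (\ref{eq:H}).
Section~V checks the result at large dimerization. Section~VI treats small
dimerization at arbitrary $U$.

\section{Summary of results}

Let $\varepsilon_F=(t_1^2+t_2^2+\varepsilon_0^2)^{1/2}$ and
\begin{gather}
A=\frac{2t_1t_2}{\varepsilon_F^2}\;,\qquad
B=\frac{t_1^2-t_2^2}{\varepsilon_F^2}\;,\qquad
m=\frac{\varepsilon_0}{\varepsilon_F}\;,\qquad p=1+m^2\;,\nonumber\\
r=\sqrt{p^2-A^2}=\sqrt{B^2+4m^2}\;,\qquad T=\artanh\frac Ap\;.
\end{gather}
The Fermi velocity, in units of the cell length, is $v_F=A\varepsilon_F/2$.
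Writing $\omega=\sqrt{1+A\cos k}$ and $\av{f}=\int_0^{\pi/2}f\,dk$, we need
the nonsingular elliptic integrals
\begin{equation}
F=\av{\frac1\omega},\quad F_3=\av{\frac1{\omega^3}},\quad
I=\av{\frac A{1+\omega}},\quad J=AF-I\;,\quad
G=\av{\frac1{\omega(1+\omega)^2}}.
\label{eq:ints}
\end{equation}
Our main result is that, for $U\to0^+$ at fixed $r>0$,
\begin{equation}
\Delta_c=\frac4\pi\sqrt{r\,v_FU}\,
\exp\left(-\frac{\pi\varepsilon_FT}{U}+\Phi\right)[1+O(U)]\;,
\label{eq:main}
\end{equation}
where
\begin{align}
\Phi&=\frac14-\frac{pT}{4A}+\frac{(pT-A)X+(pA-r^2T)Y}{2A^3}
      +\frac{m^2F}{2}\left(T-\frac{4A}{r^2}\right),\label{eq:Phi}\\
X&=(1+2m^2)I-(2B^2+m^4)J-Am^2\left(F-m^2F_3+\frac\pi2\right),\label{eq:X}\\
Y&=p\left[2AG-\left(1+\frac{B^2}{r^2}\right)J\right].\label{eq:Y}
\end{align}

\subsection{Alternating hopping amplitudes}

For $\varepsilon_0=0$ we have $p=1$, $r=B$ and
$T=\ln[(t_1+t_2)/(t_1-t_2)]$, and Eq.~(\ref{eq:Phi}) reduces to
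\begin{equation}
\Phi=\frac14-\frac T{4A}-J+\frac{T-A}{2A^3}\,I+\frac{A-B^2T}{A^2}\,G\;.
\end{equation}
Table~\ref{tab} lists the coefficients in
$\Delta_c=a\sqrt{Ut_1}\,e^{-bt_1/U}$. The coefficient $b$ is that of
Ref.~\onlinecite{PM}. The amplitude $a$ is larger by a factor 1.2 at
$t_2/t_1=0.5$, 1.7 at $0.7$ and 3.9 at $0.9$. This factor diverges as
$(t_1-t_2)^{-0.674}$.

\subsection{Alternating on-site energies}

For $t_1=t_2$, Eq.~(\ref{eq:main}) is the formula of Ref.~\onlinecite{PM}
multiplied by
\begin{equation}
\exp\left[-\tfrac12F\,(1-m^2+m^2\ln m)\right].
\label{eq:hartreefactor}
\end{equation}
This factor tends to 1 for large $\varepsilon_0$ and to
$(1+\sqrt2)^{-1/\sqrt2}=0.536$ for small $\varepsilon_0$. Values of $a$ are
given in Table~\ref{tab}.

\subsection{Small dimerization}

Let $t=(t_1+t_2)/2$. For alternating hoppings put $\Delta_D=2(t_1-t_2)$ and
$\delta=(t_1-t_2)/2t$. For alternating on-site energies put
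$\Delta_D=2\varepsilon_0$ and $\delta=\varepsilon_0/(\sqrt2\,t)$. Let $K$ and
$u_\rho$ be the Luttinger parameter and the charge velocity (in units of the
site spacing) of the uniform quarter-filled chain. Both are known from the
Bethe ansatz \cite{Schulz}. For $\delta\to0$ at any $U>0$,
\begin{equation}
\Delta_c\simeq\kappa(U)\,\frac{2u_\rho}{\sqrt\pi}\,
\frac{\Gamma(\nu-\frac12)}{\Gamma(\nu)}\,\frac{\Delta_D}{4t}\,\delta^{\nu-1}\;,
\qquad \nu=\frac1{2-2K}\;.
\label{eq:small}
\end{equation}
This form follows from known results on the sine-Gordon model. What we add is
the normalization at both ends of the $U$ axis. With $\eta=8t\ln2/(\pi U)$,
\begin{equation}
\begin{aligned}
\kappa(0)&=2\sqrt2\,e^{-3/4}=1.336&&\text{(both models),}\\
\kappa(U\gg t)&=1+O(\eta^2)&&\text{(hoppings),}\\
\kappa(U\gg t)&=1+\tfrac12(1-\ln2)\,\eta+O(\eta^2)&&\text{(on-site energies).}
\end{aligned}
\label{eq:kappa}
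\end{equation}

\subsection{Intermediate region}

We have not determined $\kappa$ at intermediate $U$. If it stays between its
end values, which is an assumption, Eq.~(\ref{eq:small}) gives the gap at
small dimerization to within $\pm15\%$.

A test is provided by the parameters $t_2/t_1=0.9$, $U=5t_1=5.263\,t$,
proposed for (TMTSF)$_2$PF$_6$. Here $K\approx0.67$ and
$u_\rho\approx1.87\,t$, so the two end values of $\kappa$ give
$\Delta_c=0.027\,t$ and $0.036\,t$. The DMRG result of Benthien and Jeckelmann
\cite{BJ} is $\Delta_c\approx0.03\,t$. The Pad\'e approximant of
Ref.~\onlinecite{PM} gives $0.013\,t$.

Equation~(\ref{eq:main}) itself should not be used at such a large $U$. Its
$O(U)$ correction is enhanced by $\ln(1/\delta)$, and it would give $0.06\,t$.

\section{Gap of a weakly interacting half-filled band}

In this section the unit cell may contain any number of sites, labelled $a,b$.
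The hoppings are real and one band is half filled. Its normalized Bloch
vectors at $k=\pm\pi/2$ are $u_a$ and $u_a^*$, and we assume
$\sum_au_a^4\ne0$.

\subsection{Running couplings}

To first order the usual couplings \cite{Solyom} are
$g_1=g_2=g_4=g=U\sum_a|u_a|^4$ and $g_3=U\sum_au_a^4$. Spin and charge
separate at low energy. The spin sector is gapless because $g_1>0$, so
$\Delta_c$ is twice the soliton mass of the charge sector. In terms of the
SU(2) pseudospin currents of the right and left movers, that sector reads
\begin{equation}
H_c=H_c^0+2\pi v_c\sum_{j=1}^3x_j\int{\cal J}^j_R\,{\cal J}^j_L\;,
\qquad v_c=v_F+\frac g{2\pi}+O(U^2)\;.
\label{eq:Hc}
\end{equation}
Here $x_3\equiv x\simeq(2g_2-g_1)/\pi v_c$ and
$x_1=x_2\equiv y\simeq|g_3|/\pi v_c$.

Take a periodic ring of $M$ cells, with $M$ a multiple of 4. Two orbitals, $R$
and $L$, then lie at the Fermi level. Let $|n_Rn_L\rangle$, with
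$n_R,n_L\in\{0,2\}$, be the states in which all lower orbitals are filled.
These four states belong to the spin vacuum and form a pair of pseudospins
$\tau_R=\tau_L=\frac12$. On them the interaction in Eq.~(\ref{eq:Hc}) acts as
$(2\pi v_c/M)\sum_jx_j\tau_R^j\tau_L^j$.

We use this relation to \emph{define} $x_j(M)$ to all orders. If $E_\pm$ are
the two levels that evolve from $|20\rangle$ and $|02\rangle$, then
\begin{equation}
x=\frac{M}{2\pi v_c}(E_{00}+E_{22}-E_+-E_-)\;,\qquad
y=\frac{M}{2\pi v_c}|E_+-E_-|\;.
\label{eq:xydef}
\end{equation}
On the lattice, terms of $x$ and $y$ that vanish as powers of $1/M$ come from
irrelevant operators and are dropped.

\subsection{Scaling}

Two-loop equations with several couplings depend in general on how the
couplings are defined. For our definition they are fixed by symmetry.
Rotations of ${\cal J}_R$ and ${\cal J}_L$ permute the $x_j$ or reverse the
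signs of any two, and the definition respects these operations. With
$l=\ln M$, the flow must therefore be
\[
\frac{dx_1}{dl}=c_0x_2x_3+c_1x_1(x_2^2+x_3^2)+c_2x_1^3+\dots
\]
and its permutations. A single nonzero coupling gives a free boson, so
$c_2=0$. On the isotropic line the universal flow is $dx/dl=x^2-x^3/2$
\cite{Solyom,LS}, so $c_0=1$ and $c_1=-1/4$. The familiar equations thus hold
for the couplings (\ref{eq:xydef}):
\begin{equation}
\frac{dx}{dl}=y^2-\frac{xy^2}2\;,\qquad
\frac{dy}{dl}=xy-\frac{y(x^2+y^2)}4\;.
\label{eq:RG}
\end{equation}

Define
\begin{equation}
S=\frac{\artanh\sqrt{1-y^2/x^2}}{\sqrt{x^2-y^2}}\;,\qquad
\Omega=\left(1-\frac x4\right)S-\frac12\ln y\;.
\end{equation}
The derivatives of $S$ are
\begin{equation}
\partial_xS=\frac{1-xS}{x^2-y^2}\;,\qquad
y\,\partial_yS=\frac{y^2S-x}{x^2-y^2}\;.
\label{eq:dS}
\end{equation}
Equation~(\ref{eq:RG}) then gives $dS/dl=-1+(x+y^2S)/4$. To leading order we
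also have $d(xS)/dl=y^2S-x$ and $d\ln y/dl=x$. The terms of first order in the
couplings cancel in $\Omega$, leaving
\begin{equation}
d\Omega/dl=-1+O(x^2)\;.
\label{eq:dOmega}
\end{equation}

By dimensional analysis $\Delta_c=(v_c/M)f(x,y)$, with a universal function
$f$. Increase $M$ to the size $M_*$ at which $x$ reaches a small value $x_*$
independent of $U$. The flow (\ref{eq:RG}) conserves $(x^2-y^2)/(1-x/2)$,
which is $O(U^2)$. At $M_*$ the theory is therefore isotropic up to $O(U^2)$,
whatever the initial ratio $y/x$.

The remainder in Eq.~(\ref{eq:dOmega}), integrated over $dl\simeq dx/y^2$,
differs from its isotropic value by $O(U)+\int O(U^2/x^2)\,dx=O(U)$. Hence
$\ln(M_*/M)=\Omega(x,y)+{\rm const}+O(U)$, and
\begin{equation}
\Delta_c=C\,\frac{v_c}M\,e^{-\Omega(x,y)}\,[1+O(U)]\;.
\label{eq:gapxy}
\end{equation}
The constant $C$ depends neither on the lattice model nor on $y/x$. Since
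$\Omega\sim1/U$, the amplitude requires $x$ and $y$ to second order in $U$ and
no further. Third-order vertices, whose role was left open in
Ref.~\onlinecite{PM}, affect only the $O(U)$ term.

\subsection{Couplings to second order}

We include the self-consistent Hartree potential in the one-body Hamiltonian,
so that the interaction is normal ordered with respect to $|00\rangle$. Let
$P^\alpha(k)$, $\xi^\alpha_k$ and $n^\alpha_k$ be the projector, the energy
measured from the Fermi level and the occupation of band $\alpha$.

We apply Wick's theorem to second-order degenerate perturbation theory for the
orbitals $R$ and $L$. Constant and one-body terms drop out of
Eq.~(\ref{eq:xydef}). Three-body terms are $O(M^{-2})$, because their single
internal line has $k=\pm\pi/2$ and must lie in another band. The two-body
terms contain the static bubbles
\begin{align}
\chi_{ab}(Q)&=\frac1M\sum_{k,\alpha,\beta}P^\alpha_{ab}(k+Q)P^\beta_{ba}(k)\,
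\frac{n^\beta_k-n^\alpha_{k+Q}}{\xi^\alpha_{k+Q}-\xi^\beta_k}\;,\\
\Pi_{ab}(Q)&=\frac1M\sum_{k,\alpha,\beta}P^\alpha_{ab}(k)P^\beta_{ab}(Q-k)\,
\frac{1-n^\alpha_k-n^\beta_{Q-k}}{\xi^\alpha_k+\xi^\beta_{Q-k}}\;.
\end{align}
The points $k=\pm\pi/2$ are omitted, and $\chi(0)$ contains only interband
terms. Five contractions occur (with sums over $a,b$):
\begin{gather}
D_P=u_a^{*2}\chi_{ab}(\pi)u_b^2\;,\qquad
D_C=|u_a|^2\Pi_{ab}(0)|u_b|^2\;,\qquad
D_0=|u_a|^2\chi_{ab}(0)|u_b|^2\;,\nonumber\\
D_P'=u_a^2\chi_{ab}(\pi)u_b^2\;,\qquad D_C'=u_a^2\Pi_{ab}(\pi)u_b^2\;.
\end{gather}

The interaction energy of a particle in $R$ with one in $L$ is
$[g+U^2(D_P-D_C)]/M$ for opposite spins and $U^2(D_P-D_0)/M$ for equal spins.
The state $|22\rangle$ contains two pairs of each kind. The states
$|20\rangle$ and $|02\rangle$ have equal diagonal energies by time reversal,
and are coupled by $[g_3+U^2(D_P'-D_C')]/M$. Therefore
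\begin{equation}
\pi v_c\,x=g+U^2(2D_P-D_C-D_0)\;,\qquad
\pi v_c\,y=\left|g_3+U^2(D_P'-D_C')\right|.
\label{eq:xy2}
\end{equation}
The size of the ring will enter only through
\begin{equation}
\Lambda=\frac\pi M\sum_{|k|<\pi/2}\frac1{\cos k}=\ln\frac M\pi+\gamma+o(1)\;,
\end{equation}
where $\gamma$ is Euler's constant.

\subsection{The universal constant}

For the half-filled Hubbard chain with hopping $\tilde t$ and repulsion
$\tilde U$ we have $v_F=2\tilde t$, $D_P=D_C=D_P'=\Lambda/\pi v_F$ and
$D_0=D_C'=0$. With $x_0=\tilde U/\pi v_F$ this gives $y=x$ and
$1/x=1/x_0+\frac12-\Lambda$, so that
$\Omega=1/x_0+\frac14-\Lambda-\frac12\ln x_0$. The exact gap at small
$\tilde U$ is \cite{LW}
\begin{equation}
\Delta_c=\frac8\pi\sqrt{\tilde U\tilde t}\;e^{-2\pi\tilde t/\tilde U}\;.
\label{eq:LW}
\end{equation}
Comparison with Eq.~(\ref{eq:gapxy}) yields
\begin{equation}
C=4\sqrt{2\pi}\,e^{1/4-\gamma}\;.
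\label{eq:C}
\end{equation}

The opposite regime, $y\ll x$, provides an independent check. Consider a free
boson of unit velocity perturbed by $2\mu\int\cos\phi$, where $e^{i\phi}$ has
dimension $2K$ and a two-point function of unit amplitude. Zamolodchikov's
formula \cite{Zam} for twice the soliton mass is
\begin{equation}
\Delta_c=\frac4{\sqrt\pi}\,\frac{\Gamma(\nu-\frac12)}{\Gamma(\nu)}
\left[\frac{\pi\mu\,\Gamma(1-K)}{\Gamma(K)}\right]^\nu,
\qquad\nu=\frac1{2-2K}\;.
\label{eq:Zam}
\end{equation}
The states $|00\rangle$ and $|22\rangle$ have dimension $1/2K$. The other two
have dimension $K/2$ and are coupled by $\mu M(2\pi/M)^{2K}$. Thus $x=1/K-K$
and $y=4\pi\mu(M/2\pi)^{2-2K}$, and in particular
\begin{equation}
\nu=1/x+1/4+O(x)\;.
\label{eq:nux}
\end{equation}
Using $\Gamma(1-K)/\Gamma(K)\simeq2\nu(1-\gamma/\nu)$, Eq.~(\ref{eq:Zam})
becomes
\[
\Delta_c\simeq\frac{8\sqrt\pi}{M}\,e^{1/4-\gamma}\sqrt x
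\left(\frac y{2x}\right)^{1/x+1/4}.
\]
Since $S\simeq x^{-1}\ln(2x/y)$ in this regime, this is Eq.~(\ref{eq:gapxy})
with the same constant (\ref{eq:C}).

\section{Weak coupling limit}

We now evaluate Eq.~(\ref{eq:xy2}) for the model (\ref{eq:H}), in units where
$\varepsilon_F=1$. Until Eq.~(\ref{eq:shift}), $\varepsilon_0$ stands for the
Hartree-shifted on-site energy. The Bloch Hamiltonian is
\begin{equation}
h(k)=-\begin{pmatrix}m&w(k)\\w^*(k)&-m\end{pmatrix},\qquad
w(k)=t_1+t_2e^{-ik}\;.
\end{equation}
The lower ($d$) and upper ($f$) bands have $P^{d,f}=(\omega\mp h)/2\omega$ and
$\xi^{d,f}=1\mp\omega$. Put $\tan\theta=t_2/t_1$, so that
$B=(1-m^2)\cos2\theta$. The Bloch vector at $k=\pi/2$ can be chosen such that
\begin{equation}
u_1^2=\tfrac12(1+m)e^{-i\theta}\;,\qquad u_2^2=\tfrac12(1-m)e^{i\theta}\;.
\end{equation}
It follows that
\begin{equation}
g=\tfrac12Up\;,\qquad g_3=\tfrac12Uz\;,\qquad
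z=p\cos2\theta-2im\sin2\theta\;,\qquad |z|=r\;.
\end{equation}
A sum $M^{-1}\sum_{|k|<\pi/2}$ of an even function becomes
$\pi^{-1}\av{\cdots}$. Because $\omega^2-1=A\cos k$, the singular sums are
\begin{equation}
\av{\frac1{\cos k}}=\Lambda\;,\qquad
\av{\frac\omega{\cos k}}=\Lambda+I\;,\qquad
\av{\frac1{\omega\cos k}}=\Lambda-J\;.
\label{eq:sing}
\end{equation}

\emph{Particle--hole bubble at $Q=\pi$.} For $|k|<\pi/2$ both states at
$k+\pi$ are empty. The sum over them is the resolvent
$[\omega+h(k+\pi)]^{-1}=[\omega-h(k+\pi)]/(2A\cos k)$, with $\omega=\omega(k)$.
Hence
\[
\chi_{ab}(\pi)=\frac1{2\pi A}\av{\frac{N_{ab}}{\omega\cos k}},\qquad
N=\begin{pmatrix}(\omega+m)^2&B\\B&(\omega-m)^2\end{pmatrix}.
\]
The two contractions of $N$ are
\begin{align*}
2u_a^{*2}N_{ab}u_b^2&=p(\omega^2+m^2)+4m^2\omega+B^2\;,\\
2u_a^2N_{ab}u_b^2&=z(\omega^2+m^2+p\,\omega)-(1-m^2)B(\omega-1)\;.
\end{align*}
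With Eq.~(\ref{eq:sing}) they give
\begin{align}
4\pi A\,D_P&=(p^2+r^2)\Lambda+pI-(pm^2+B^2)J\;,\label{eq:DP}\\
4\pi A\,D_P'&=z(2p\Lambda+I-m^2J)-(1-m^2)BJ\;.
\end{align}

\emph{Particle--particle bubble at $Q=\pi$.} One member of the pair has
$|k|<\pi/2$, and it must lie in the upper band. The other may lie in either
band, which gives
$[2+\omega+h(\pi-k)]^{-1}=[2+\omega-h(\pi-k)]/[2(1+\omega)^2]$. Hence
\[
\Pi_{ab}(\pi)=\frac1{2\pi}\av{\frac{N'_{ab}}{\omega(1+\omega)^2}},\qquad
N'=(1+\omega)^2-\begin{pmatrix}(1+m)^2&B\\B&(1-m)^2\end{pmatrix}.
\]
Since $2u_a^2N'_{ab}u_b^2=z[(1+\omega)^2-2p]$,
\begin{equation}
4\pi D_C'=z(F-2pG)\;.
\end{equation}

\emph{Bubbles at $Q=0$.} In the band basis the matrix ${\rm diag}(|u_a|^2)$
has the elements $V_{dd}=(1+m^2/\omega)/2$, $V_{ff}=(1-m^2/\omega)/2$ and
$|V_{df}|^2=m^2(1-m^2/\omega^2)/4$. The summand of $D_C$ is
\begin{align*}
\frac{V_{dd}^2}{2(\omega-1)}+\frac{V_{ff}^2}{2(1+\omega)}
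&=\frac{\omega+(p^2-1)/\omega}{4A\cos k}&&(|k|<\pi/2)\;,\\
\frac{V_{dd}^2}{2(1-\omega)}+\frac{V_{ff}^2}{2(1+\omega)}+|V_{df}|^2
&=\frac{p^2}{4A|\cos k|}+\frac{m^2}4&&(|k|>\pi/2)\;.
\end{align*}
The summand of $D_0$ is $|V_{df}|^2/\omega$, for $|k|<\pi/2$. Therefore
\begin{align}
4\pi A\,D_C&=2p^2\Lambda+I-(p^2-1)J+\tfrac12\pi Am^2\;,\\
4\pi D_0&=m^2(F-m^2F_3)\;.\label{eq:D0}
\end{align}

\emph{The gap.} We insert Eqs.~(\ref{eq:DP})--(\ref{eq:D0}) in
Eq.~(\ref{eq:xy2}), and use $AF=I+J$ and $(1-m^2)\,{\rm Re}(1/z)=pB/r^2$. With
$\lambda=U/\pi A$, so that $v_c/v_F=1+\lambda p/2$, we find
\begin{equation}
\frac{v_c}{v_F}\,x=\lambda p+\lambda^2\left(r^2\Lambda+\frac X2\right),\qquad
\frac{v_c}{v_F}\,y=\lambda r\left[1+\lambda\left(p\Lambda+\frac Y2\right)\right],
\end{equation}
where $X$ and $Y$ are given by Eqs.~(\ref{eq:X}) and (\ref{eq:Y}).

The function $S$ is homogeneous of degree $-1$. At the point
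$(\lambda p,\lambda r)$ it equals $\pi T/U$, and Eq.~(\ref{eq:dS}) gives
$\partial_xS=(A-pT)/\lambda^2A^3$ and $y\partial_yS=(r^2T-pA)/\lambda A^3$.
Expanding about this point and restoring $\varepsilon_F$, we get
\begin{equation}
\Omega=\frac{\pi\varepsilon_FT}U+\frac{pT}{4A}-\Lambda
-\frac{(pT-A)X+(pA-r^2T)Y}{2A^3}-\frac12\ln\frac{rU}{2\pi v_F}+O(U)\;.
\label{eq:Omega}
\end{equation}
The coefficient of $\Lambda$ is $-1$, so $M$ cancels from
Eq.~(\ref{eq:gapxy}), as it must.

It remains to return to the bare on-site energy. The densities per spin on the
even and odd sites differ by $\pi^{-1}\av{m/\omega}=mF/\pi$. The Hartree
potential therefore replaces
\begin{equation}
\varepsilon_0\;\to\;\varepsilon_0-\frac{UmF}{2\pi}+O(U^2)\;.
\label{eq:shift}
\end{equation}
This matters only in the first term of Eq.~(\ref{eq:Omega}). From
\[
T=\frac12\ln\frac{(t_1+t_2)^2+2\varepsilon_0^2}{(t_1-t_2)^2+2\varepsilon_0^2}
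\]
we obtain $\partial(\varepsilon_FT)/\partial\varepsilon_0=m(T-4A/r^2)$. The
shift thus adds $-\frac12m^2F(T-4A/r^2)$ to $\Omega$.
Equations~(\ref{eq:gapxy}), (\ref{eq:C}) and (\ref{eq:Omega}) now give
Eqs.~(\ref{eq:main}) and (\ref{eq:Phi}).

\subsection{Alternating hopping amplitudes}

For $\varepsilon_0=0$ there is no Hartree shift. The interaction retained in
Ref.~\onlinecite{PM} consists of the vertices $d^\dagger d^\dagger dd$,
$f^\dagger f^\dagger dd$ and $d^\dagger d^\dagger ff$. The vertices with a
single $f$ operator also contribute at second order. They produce the
interband particle--hole pairs in $D_P$ and $D_P'$, and the mixed $df$ pairs
in $D_C'$. (Processes of this kind also enter the couplings of
Ref.~\onlinecite{YTS}.)

These vertices vanish as $t_2/t_1\to0$, so a comparison at large dimerization
does not detect their absence. As $t_2\to t_1$ they are essential: half of the
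$2k_F$ particle--hole pairs of the uniform chain have their particle in the
upper band.

\subsection{Alternating on-site energies}

For $t_1=t_2$, Ref.~\onlinecite{PM} does retain all second-order vertex
diagrams. In terms of the integrals $\tilde I_j$ tabulated there,
$X=8(\tilde I_1-2\tilde I_2)$ and $Y=-4\tilde I_3/m$. At $\varepsilon_0=2t$,
for example, both that table and Eqs.~(\ref{eq:X}) and (\ref{eq:Y}) give
$X=-0.00914$ and $Y=-0.01731$.

What is absent is the shift (\ref{eq:shift}). Here $A=1-m^2$, $r=2m$ and
$T=-\ln m$, so the last term of Eq.~(\ref{eq:Phi}) gives the factor
(\ref{eq:hartreefactor}).

\section{The limit of large dimerization}

The limit $t_2\to0$ at fixed $\varepsilon_0/t_1$ can be treated without the
RG. It tests the Hartree term and the terms that mix the two alternations.

For small $A$ we have $I\simeq J\simeq\pi A/4$, $F\simeq F_3\simeq\pi/2$,
$G\simeq\pi/8$, $r\simeq p$ and $B\simeq1-m^2$. Then
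$X\simeq pY\simeq-\pi AB^2/4$, and Eq.~(\ref{eq:Phi}) gives
\begin{equation}
\Phi=-\frac{\pi A}{8p^2}\,(1+4m^2-m^4)+O(A^2)\;.
\label{eq:Philarge}
\end{equation}

For comparison, start from isolated dimers. The bonding orbital is
$(\alpha,\beta)=(|u_1|,|u_2|)$ and the antibonding orbital is
$(\beta,-\alpha)$. The interaction couples the doubly occupied bonding state
to two states with one promoted particle, with matrix element
$U\alpha\beta m$. It couples it to the state with two promoted particles with
matrix element $2U\alpha^2\beta^2$. The repulsion on a dimer is therefore
\[
\tilde U=\frac{pU}2-\frac{U^2}{\varepsilon_F}
\left(\alpha^2\beta^2m^2+\alpha^4\beta^4\right),\qquad
\alpha^2\beta^2=\frac{1-m^2}4\;.
\]
A second particle enters the dimer in the orbital
$(\alpha',\beta')=(\alpha,\beta)-(U\alpha\beta m/2\varepsilon_F)(\beta,-\alpha)$.
Depending on the occupations, the hopping between dimers is $t_2\alpha\beta$,
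$t_2\alpha'\beta$, $t_2\alpha\beta'$ or $t_2\alpha'\beta'$, with mean
\[
\tilde t=\frac{A\varepsilon_F}4\left(1+\frac{Um^2}{4\varepsilon_F}\right).
\]
The deviations from the mean are odd under reflection or under particle--hole
conjugation, so they do not change the gap at first order.
Equation~(\ref{eq:LW}) then applies, with
\[
\frac{2\pi\tilde t}{\tilde U}=\frac{\pi A\varepsilon_F}{pU}
+\frac{\pi A}{8p^2}(1+4m^2-m^4)\;,\qquad
\frac8\pi\sqrt{\tilde U\tilde t}\simeq\frac4\pi\sqrt{p\,v_FU}\;.
\]
This agrees with Eqs.~(\ref{eq:main}) and (\ref{eq:Philarge}) for every $m$.

\section{The limit of small dimerization}

At any $U$, a small alternation adds to the charge sector of the uniform chain
a cosine of dimension $2K$, with a coefficient linear in $\delta$
\cite{Giamarchi}. Equation~(\ref{eq:Zam}) then gives the form
(\ref{eq:small}). (The same formula has been applied to dimerized spin chains
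\cite{Orignac}.) The function $\kappa$ is determined by the first-order
splitting of two levels of the uniform ring. That splitting can be expanded in
$U$ or in $1/U$, so we can read off $\kappa$ from the two expansions of the
gap.

\subsection{Weak coupling}

As $r\simeq2\delta\to0$ we have $A,p\to1$, $T\simeq\ln(1/\delta)$ and
$\omega\to\sqrt2\cos(k/2)$. The integrals (\ref{eq:ints}) become
\[
F=\sqrt2\ln(1+\sqrt2)\;,\qquad I=\ln2\;,\qquad J=F-\ln2\;,\qquad G=F-1\;.
\]
Let $c=B^2/r^2$, which is 1 for alternating hoppings and 0 for alternating
on-site energies. Then $X=\ln2$, $Y=(1-c)F-2+(1+c)\ln2$, and the Hartree term
is $-(1-c)F/2$. The integral $F$ cancels from $\Phi$, leaving
\[
\Phi=\left(\tfrac12\ln2-\tfrac14\right)T-\tfrac34+\tfrac c2\ln2\;.
\]
Equation~(\ref{eq:main}) becomes
\begin{equation}
\Delta_c=\frac4\pi\,2^{c/2}e^{-3/4}\,(\sqrt2\,tU)^{1/2}\,\delta^{\,\nu}\;,
\qquad \nu=\frac{\sqrt2\,\pi t}U+\frac34-\frac{\ln2}2\;.
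\label{eq:weaksmall}
\end{equation}
In Eq.~(\ref{eq:small}) we have $u_\rho\to\sqrt2\,t$,
$\Gamma(\nu-\frac12)/\Gamma(\nu)\simeq\nu^{-1/2}$ and
$\Delta_D/4t=2^{(c-1)/2}\delta$. Comparison gives $\kappa(0)=2\sqrt2\,e^{-3/4}$
for both models.

The exponent in Eq.~(\ref{eq:weaksmall}) must equal $1/(2-2K)$ for the uniform
chain. This can be checked with plane waves, in units of the site spacing. Let
$v=2t\sin k_F$, and exclude momenta within $q_0$ of the Fermi points. The two
bubbles are
\[
\Pi(0)=\frac1{\pi v}\ln\frac{2\sin k_F}{q_0}\;,\qquad
\chi(2k_F)=\frac1{2\pi v}\ln\frac{2\tan k_F}{q_0}\;.
\]
Inserting them in $\pi(v+U/2\pi)\,x=U+U^2(2\chi-\Pi)$ and using
Eq.~(\ref{eq:nux}), we find $\nu=\pi v/U+\frac34+\ln\cos k_F+O(U)$. At
$k_F=\pi/4$ this is the exponent of Eq.~(\ref{eq:weaksmall}), whose constant
term is $0.403$.

The formula of Ref.~\onlinecite{PM} for alternating hoppings fails this test.
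Its constant term is $\frac34+\ln(1+1/\sqrt2)-\frac12(\sqrt2-1)=1.078$. The
difference, $\ln(1+\sqrt2)-\frac12(\sqrt2-1)=0.674$, is the power quoted in
Sec.~II\,A.

\subsection{Large $U$}

Here we use the results of Ref.~\onlinecite{PM} to first order in $1/U$. For
alternating hoppings and alternating on-site energies, respectively, they are
\begin{align*}
\frac{\Delta_c}{\Delta_D}&=1-\eta\,{\bf K}(q)\;,&
q&=\frac{\sqrt{t_1t_2}}{t}\;,\\
\frac{\Delta_c}{\Delta_D}&=1-\frac{\eta}{2q}
\left[(1+q^2){\bf K}(q)-{\bf E}(q)\right],&
q&=\frac{2t}{\sqrt{\varepsilon_0^2+4t^2}}\;,
\end{align*}
where ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals. For
$\delta\to0$ these expressions become $1-\eta\ln(4/\delta)$ and
$1-\eta[\ln(4\sqrt2/\delta)-\frac12]$. The coefficient of $\ln\delta$ gives
$\nu=1+\eta$, that is, $K=(1+\eta)/2$.

To the same order, the energy per site of the uniform chain at density $n$ is
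\cite{PM}
\[
e(n)=-\frac{2t}\pi\sin\pi n
-\frac{4t^2\ln2}U\left(n^2-\frac{n\sin2\pi n}{2\pi}\right).
\]
The relation $\pi u_\rho/2K=e''(\frac12)=2\pi t(1-\eta)$ shows that
$u_\rho=2t+O(\eta^2)$. Moreover
$\Gamma(\frac12+\eta)/\Gamma(1+\eta)\simeq\sqrt\pi\,(1-\eta\ln4)$.
Equation~(\ref{eq:small}) therefore reduces to
$\Delta_c/\Delta_D=\kappa\,[1-\eta\ln(4/\delta)]$. Comparison with the two
limits above gives the last two lines of Eq.~(\ref{eq:kappa}).

\begin{table}[h]
\caption{Coefficients of the weak-coupling law
$\Delta_c=a\sqrt{Ut_1}\,e^{-bt_1/U}$. The amplitude of Ref.~\onlinecite{PM} is
denoted by $a_{\rm PM}$. Left: alternating hoppings ($\varepsilon_0=0$).
Right: alternating on-site energies ($t_1=t_2=t$).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc|cccc}
$t_2/t_1$&$b$&$a$&$a_{\rm PM}$&$\varepsilon_0/t$&$b$&$a$&$a_{\rm PM}$\\
\hline
0.1& 0.634&0.369&0.369&0.2&8.821&0.335&0.603\\
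0.2& 1.299&0.473&0.468&0.4&6.009&0.465&0.786\\
0.3& 2.030&0.520&0.500&0.6&4.537&0.574&0.902\\
0.4& 2.867&0.534&0.486&0.8&3.617&0.667&0.977\\
0.5& 3.859&0.525&0.437&1  &2.989&0.742&1.023\\
0.6& 5.079&0.498&0.361&2  &1.560&0.895&1.032\\
0.7& 6.652&0.455&0.269&3  &1.045&0.871&0.938\\
0.8& 8.840&0.393&0.170&4  &0.785&0.811&0.848\\
0.9&12.445&0.300&0.077&5  &0.628&0.752&0.774\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
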